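\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Adaptive Testing for High-Dimensional Data\\ with U-Statistics of Growing Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

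\begin{document}
\maketitle

\begin{abstract}
Tests built from unbiased estimates of $L_q$ norms can adapt to unknown sparsity. Optimal adaptation needs orders $q$ as large as the logarithm of the dimension, whereas the available theory fixes $q$ and assumes weakly dependent coordinates. We remove both restrictions. We prove that the U-statistic estimating any polynomial of degree $d$ in a mean vector has the same law as its counterpart in the Gaussian model, up to a Kolmogorov error of $CKd\,n^{-1/6}$. Here $C$ is an absolute constant and $K$ bounds the ratio of the $L^3$ and $L^2$ norms of linear forms in one centered observation. The bound does not involve the dimension, the mean or the covariance. It holds jointly for several statistics, with $d$ their total degree, and it is optimal in both $d\ge3$ and $n$. The classical invariance principles have an exponent of order $1/d$ and give nothing once $d$ reaches $\log n$. As a consequence, a sign-flip bootstrap calibrates a combination of a growing number of $L_q$ statistics under an arbitrary covariance, in any dimension, with three moments. The resulting test attains the Gaussian minimax separation rate at every sparsity level. Kernels of higher order are treated by blocking.
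\end{abstract}

\section{Introduction}

Many global hypotheses about high-dimensional data take the form $H_0:\Theta=0$, where $\Theta\in\R^L$ collects means, covariances, rank correlations or regression scores, and $L$ may far exceed the sample size $n$. Sum-of-squares tests \citep{CQ} are suited to dense alternatives and maximum-type tests \citep{CLX} to very sparse ones. To cover the range between them, \citet{XLWP} combined several $L_q$ norms. \citet{HXWP} replaced the plug-in norms by unbiased U-statistics $U_{n,q}$ and proved that these are asymptotically normal and independent. \citet{ZWS} extended this to general kernels, and \citet{ZWF} recently developed it for rank correlations.

This theory has two limits. First, it needs weak dependence among the coordinates. A single strong factor destroys normality and independence. \citet{ZWS} conjecture that a bootstrap can work and ask for a rigorous theory; under an arbitrary covariance, such a theory is available for $q=2$ \citep{WX}. Second, $q$ is fixed. By the power calculations of \citet{HXWP} and \citet{ZWS}, the best order against $s$ equal signals minimizes $(q!)^{1/(2q)}(\sqrt L/s)^{1/q}$, so it is of size $\log(\sqrt L/s)$. A test that adapts to every sparsity therefore has to use orders up to $\log L$.

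Existing approximations do not reach such orders when $L\ge n$. The invariance principle \citep{Rotar,MOO}, applied to a U-statistic of order $d$, gives an error of order at least $d\,n^{-1/(6d+2)}$, which exceeds one before $d$ reaches $\log n$. \citet{HAO} prove bounds of this type for polynomials of high-dimensional vectors, and show that under their moment conditions the degree cannot go beyond $o(\log n)$. \citet{Kane17} obtains an exponent free of $d$ under a structural condition on the polynomial, with constants that grow very fast in $d$. Plug-in norms are limited by the dimension instead. They are bootstrapped by \citet{GF}, and the test of \citet{KP}, which uses all $L_q$ norms, requires $L=o(n^{2/5})$ under four moments. Recent results on rectangles \citep{CCKK}, on Euclidean balls \citep{NSSU} and on maxima of canonical U-statistics \citep{CH} concern forms of degree one or two.

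In this article we show that the barrier at $\log n$ disappears under one standard condition, the equivalence of the $L^3$ and $L^2$ norms of linear forms. Our main result, Theorem~\ref{thm:main}, bounds the error of the Gaussian approximation for U-statistics of total order $d$ by
\[
CKd\,n^{-1/6},
\]
for every dimension, mean and covariance. Theorem~\ref{thm:sharp} gives a matching lower bound. So over this class of statistics, with $K$ bounded, universality holds if and only if $d=o(n^{1/6})$. We then prove that the sign-flip bootstrap calibrates a combination of growing orders (Theorem~\ref{thm:boot}), and that this one test is minimax rate optimal at every sparsity (Theorem~\ref{thm:power}).

The proof borrows two ideas from work on pseudorandom generators. \citet{Kane11} used random great circles to show that a polynomial of Gaussian variables is rarely much smaller than its gradient. \citet{KM} extended this to all derivatives, with growth factor $d^3$, and used mollifiers built from ratios of derivatives in a hybrid argument. We reduce that growth factor to the optimal $d$. We also observe that each new observation acts linearly on the list of all derivatives of a U-statistic, which leads to a Lindeberg argument whose constants do not depend on the order. The product representation that we use for U-statistics goes back to \citet{DM}.

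Section~\ref{sec:back} introduces the statistics and examples. Section~\ref{sec:theory} contains the approximation theorem and its converse. Section~\ref{sec:test} treats computation, calibration and power, and Section~\ref{sec:conc} concludes. All proofs are in the supplement.

\textbf{Notations.} We write $|\cdot|$ for the Euclidean norm of a vector or tensor, $\|\cdot\|_q$ for the $\ell_q$ norm of a vector, and $\|\cdot\|_{L^m}$ for the $L^m$ norm of a random variable. The tensor of $a$-th derivatives of $f$ is $\nabla^af$, and $A[y_1,\dots,y_a]$ is a tensor applied to $a$ vectors. We put $(n)_a=n!/(n-a)!$. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\section{Background}\label{sec:back}

\subsection{One-Sample Test}

Let $Y_1,\dots,Y_n\in\R^L$ be i.i.d.\ with mean $\Theta$ and covariance $\Sigma=(\sigma_{ll'})\ne0$. For a kernel $h$ of order one, $Y_i=h(X_i)$, where $X_i$ is the $i$-th observation. For even $q$, the U-statistic estimating $\|\Theta\|_q^q$ is
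\[
U_{n,q}=\binom nq^{-1}\sum_{l=1}^L\ \sum_{i_1<\dots<i_q}y_{i_1,l}\cdots y_{i_q,l}.
\]
More generally, for a polynomial $f$ on $\R^L$ of degree at most $n$, the U-statistic estimating $f(\Theta)$ is
\begin{equation}\label{eq:U}
U_n(f)=\sum_{a\ge0}\frac1{(n)_a}\sum_{i_1<\dots<i_a}\nabla^af(0)[Y_{i_1},\dots,Y_{i_a}].
\end{equation}
The choice $f(y)=\sum_ly_l^q$ gives $U_{n,q}$. Its counterpart in the Gaussian model is
\[
\cG_n(f)=\big(e^{-\Delta_\Sigma/(2n)}f\big)(W),\qquad W\sim N(\Theta,\Sigma/n),\qquad
\Delta_\Sigma=\sum_{l,l'}\sigma_{ll'}\partial_l\partial_{l'} .
\]
The exponential series is finite, and $\cG_n(f)$ is the unbiased estimator of $f(\Theta)$ based on $W$. We make one assumption.

\begin{assumption}\label{ass}
There is $K\ge1$ such that $\|\langle u,Y_1-\Theta\rangle\|_{L^3}\le K\|\langle u,Y_1-\Theta\rangle\|_{L^2}$ for all $u\in\R^L$.
\end{assumption}

The assumption is preserved by affine maps, so it places no restriction on $\Sigma$.

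\subsection{Higher-Order Kernels and Two-Sample Test}\label{sec:block}

Let $\Theta=\E h(X_1,\dots,X_r)$ for a symmetric $\R^L$-valued kernel of fixed order $r$. Split the sample into blocks of size $m\ge r$, as in \citet{ZGB}, and let $Y_b$ be the U-statistic with kernel $h$ on block $b$. The $Y_b$ are i.i.d.\ with mean $\Theta$. All results below apply to them, with $n$ replaced by $\lfloor n/m\rfloor$.

Let $h^{(1)},\dots,h^{(r)}$ be the Hoeffding projections of $h$. If each satisfies Assumption~\ref{ass} with constant $K_0$, then $Y_b$ satisfies it with a constant depending only on $K_0$ and $r$ (Appendix~\ref{app:verify}). The order of degeneracy need not be known. For non-degenerate kernels, $m\var(Y_b)$ exceeds $r^2\var(h^{(1)})$ by at most $O(1/m)\var(h)$, so a slowly growing $m$ recovers the leading variance of the complete U-statistic. For two samples, we put a fixed number of observations from each sample into every block and proceed in the same way.

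\subsection{Motivating Examples}\label{sec:ex}

Appendix~\ref{app:verify} verifies Assumption~\ref{ass}, with $K$ free of the dimension, in the following cases.
\begin{itemize}
\item Mean testing with $Y=\Theta+R\,\Gamma\zeta$. Here $\Gamma$ is any matrix, $\zeta$ has independent standardized coordinates with bounded third absolute moments, and $R$ is an independent scalar with $\|R\|_{L^3}/\|R\|_{L^2}$ bounded. This includes factor models of any strength and multivariate $t$ laws with more than three degrees of freedom.
\item Order-one kernels under the cumulant condition of \citet[Assumption 1]{ZWS}, if $\lambda_{\min}(\Sigma)$ is at least a constant multiple of their scale $C_p$.
\item Covariance testing with $X=\Gamma\zeta$, if the coordinates of $\zeta$ have bounded sixth moments and $\var(\zeta_u^2)$ is bounded away from zero.
\item Kendall's $\tau$ under component-wise independence, for continuous margins.
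\item Simultaneous testing of linear regression coefficients under the null, if the design and the independent error both satisfy Assumption~\ref{ass}.
\end{itemize}

\section{Theoretical Analysis}\label{sec:theory}

\subsection{Gaussian Approximation for Growing Orders}

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{ass} holds. Let $f_1,\dots,f_k$ be polynomials on $\R^L$ of degrees $d_1,\dots,d_k\le n$, and put $d=d_1+\dots+d_k$. For every $A\subseteq\{-1,0,1\}^k$,
\[
\Big|\Pb\big\{(\sgn U_n(f_j))_{j\le k}\in A\big\}-\Pb\big\{(\sgn\cG_n(f_j))_{j\le k}\in A\big\}\Big|\le CKd\,n^{-1/6}.
\]
\end{theorem}

Subtracting a constant from $f_j$ subtracts it from both statistics. The same bound therefore holds for the Kolmogorov distance between $(U_n(f_j))_j$ and $(\cG_n(f_j))_j$, and uniformly over rectangles in $\R^k$.

The classical proof smooths the indicator at a scale proportional to the standard deviation of the statistic. For high orders this is the wrong scale, since a polynomial can be far smaller than its standard deviation with high probability. We instead compare the statistic with a weighted norm of its own derivatives. One observation changes that norm by a relative amount that does not depend on the order. The order enters only once, through an inequality for Gaussian polynomials (Lemma~\ref{lem:gauss}).

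\subsection{Optimality of the Bound}

\begin{theorem}\label{thm:sharp}
Let $L=1$, $\Pb(Y_1=2)=1/5$ and $\Pb(Y_1=-1/2)=4/5$. There are absolute constants $c$ and $n_0$ such that, for all $n\ge n_0$ and $3\le d\le n$, some polynomial $f$ of degree at most $d$ satisfies
\[
\Pb\{U_n(f)>0\}-\Pb\{\cG_n(f)>0\}\ge c\min\{1,\,d\,n^{-1/6}\}.
\]
\end{theorem}

The obstruction is skewness. It perturbs the statistic by $n^{-1/2}$ times a third derivative, and this moves a triple root by $n^{-1/6}$. A polynomial of degree $d$ can have a number of such roots proportional to $d$.

\begin{remark}
Theorem~\ref{thm:main} is false for plug-in statistics. If $Y=R\zeta$ with $\zeta\sim N(0,I_L)$, $\E R^2=1$ and $R^2$ bounded and nonconstant, then $n|\bar Y|^2$ has the law of $(n^{-1}\sum_iR_i^2)\chi^2_L$. This is close to $\chi^2_L$ only if $L=o(n)$. Also, Assumption~\ref{ass} cannot be replaced by bounds on the coordinates. If $Y$ is a uniformly chosen row of an $L\times L$ Hadamard matrix with a random sign, then $|y_l|=1$ and $\Sigma=I_L$. Yet $U_{n,2}=0$ with probability tending to one when $L/n^2\to\infty$.
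\end{remark}

\subsection{The $L_q$ Statistics under the Null and the Alternative}

Let $H_q(x;v)=e^{-v\partial_x^2/2}x^q$ be the Hermite polynomial with variance $v$, and define
\[
V_q(\Theta,\Sigma)=\sum_{l=1}^LH_q\big(\sqrt n\,\Theta_l+Z_l;\sigma_{ll}\big),\qquad Z\sim N(0,\Sigma),
\]
with the same $Z$ for every $q$. This is $n^{q/2}\cG_n(f)$ for $f(y)=\sum_ly_l^q$, so Theorem~\ref{thm:main} gives the following.

\begin{corol}\label{cor}
Under Assumption~\ref{ass}, for any orders $q_1,\dots,q_k\le n$ and every rectangle $A\subseteq\R^k$,
\[
\Big|\Pb\big\{(n^{q_j/2}U_{n,q_j})_j\in A\big\}-\Pb\big\{(V_{q_j}(\Theta,\Sigma))_j\in A\big\}\Big|\le CK(q_1+\dots+q_k)\,n^{-1/6}.
\]
\end{corol}

The corollary holds for every $\Theta$, so it describes power as well as size. The variables $V_q$ need not be close to normal or to independent. For this reason we calibrate by resampling.

\section{Test Statistics and Computation}\label{sec:test}

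\subsection{Computation}

For each coordinate, the inner sums in $U_{n,q}$ are the coefficients of $\prod_i(1+y_{i,l}t)$. The dynamic program of \citet{ZWS} computes them for all $q\le Q$ in $O(nQL)$ operations in total. For a kernel of order $r$, the blocks are computed once, with $O(nm^{r-1})$ kernel evaluations per coordinate. This compares with $O(n^r)$ for the monotone statistic of \citet{ZWS}. Resampling needs no further kernel evaluations.

\subsection{Adaptive Testing Procedure}

Fix even orders $q_1<\dots<q_k\le n$ and positive weights $\omega_1,\dots,\omega_k$ that sum to one. Let $T_j=n^{q_j/2}U_{n,q_j}$. Let $T_j^*$ be the same statistic computed from $w_1Y_1,\dots,w_nY_n$, where the $w_i$ are independent uniform signs, shared by all $j$. Write $\Pb^*$ for probability given the data, and put
\[
\hat\pi(t)=\min_{j\le k}\frac{\Pb^*(T_j^*\ge t_j)}{\omega_j},\qquad \hat\Lambda(x)=\Pb^*\{\hat\pi(T^*)\le x\}.
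\]
We reject $H_0$ if $\hat\Lambda(\hat\pi(T))\le\alpha$. This is the minimum $p$-value method of \citet{WY}. It needs no variance estimator, and we do not assume that $Y_1$ is symmetric.

To describe its power, let $V=(V_{q_j}(\Theta,\Sigma))_j$ and $V^0=(V_{q_j}(0,\Sigma+\Theta\Theta^T))_j$. Define $\pi$ and $\Lambda$ like $\hat\pi$ and $\hat\Lambda$, with the law of $V^0$ in place of the conditional law of $T^*$. Put
\[
\beta(u)=\Pb\{\Lambda(\pi(V))\le u\}.
\]
This is the power at level $u$ of the corresponding test in the Gaussian model. If $\Theta=0$, then $\beta(u)=u$ on $[0,1]$.

\begin{theorem}\label{thm:boot}
Suppose Assumption~\ref{ass} holds, and let
\[
\epsilon=\Big(\frac{K(q_1+\dots+q_k)}{n^{1/6}\min_j\omega_j^3}\Big)^{1/4}.
\]
For all $L$, $\Theta$, $\Sigma$ and $\alpha\in(0,1)$,
\[
\beta(\alpha-\epsilon)-C\epsilon\le\Pb(\text{reject }H_0)\le\beta(\alpha+\epsilon)+C\epsilon .
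\]
In particular, $|\Pb(\text{reject }H_0)-\alpha|\le C\epsilon$ under $H_0$.
\end{theorem}

For fixed orders and bounded $K$, the level is thus asymptotically exact with no condition on $L$ or $\Sigma$. This confirms the bootstrap conjecture of \citet{ZWS} for order-one kernels satisfying Assumption~\ref{ass}, and for higher-order kernels in block form. The orders may also grow: one can use every even $q\le Q$ with equal weights if $Q=o(n^{1/30})$, or every power of two up to $Q$ if $Q\log^3Q=o(n^{1/6})$.

\subsection{Power Analysis}

Take $q_j=2^j$ and $\omega_j\propto j^{-2}$ for $j\le k$, where $k$ is the smallest integer with $2^k\ge\log(e^2L)$.

\begin{theorem}\label{thm:power}
Suppose Assumption~\ref{ass} holds and $K2^kk^6=o(n^{1/6})$. Then the test has asymptotic level $\alpha$. Its power tends to one along any sequence of alternatives in which $\Theta$ has at most $s$ nonzero entries, $1\le s\le L$, and
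\[
\frac{n|\Theta|^2}{\|\Sigma\|_{\rm op}\;s\log(1+\sqrt L/s)}\to\infty .
\]
\end{theorem}

For bounded $K$ the growth condition holds when $\log L\le n^{\gamma}$ for some $\gamma<1/6$. The separation rate is minimax already for Gaussian data with $\Sigma$ a known multiple of the identity \citep{Baraud,CCT}. The test uses neither $s$ nor $\Sigma$, and it contains no maximum-type statistic.

\section{Conclusion}\label{sec:conc}

Under $L^3$--$L^2$ equivalence, U-statistics of total order $o(n^{1/6})$ behave as in the Gaussian model, in any dimension, and this range cannot be enlarged. It contains the orders that adaptive testing needs, so one can combine orders on every scale and calibrate the result by sign flips.

Some questions remain. For kernels of order $r>1$ we treat block statistics, not the complete U-statistic of order $qr$, and blocking loses efficiency when the kernel is degenerate. Theorem~\ref{thm:sharp} uses a specially constructed polynomial, so better rates may hold for the particular statistics $U_{n,q}$. We do not claim that the exponent in Theorem~\ref{thm:boot} is optimal. Serially dependent observations are not covered.

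\newpage
\appendix
\begin{center}{\large\bf SUPPLEMENT}\end{center}

Appendix~\ref{app:verify} checks Assumption~\ref{ass} in the examples. Appendix~\ref{app:proofs} proves the theorems.

\section{Verification of Assumptions}\label{app:verify}

Martingale differences satisfy $\|\sum D_i\|_{L^3}^2\le2\sum\|D_i\|_{L^3}^2$ \citep{Rio}. Consider independent variables and terms $\zeta_I$, where $I$ runs over sets of $t$ indices. Suppose $\zeta_I$ depends only on the variables in $I$ and has conditional mean zero given any proper subset of them. Then
\begin{equation}\label{eq:MZ}
\Big\|\sum_I\zeta_I\Big\|_{L^3}^2\le2^t\sum_I\|\zeta_I\|_{L^3}^2 .
\end{equation}
This follows by induction on $t$: group the terms by their largest index, condition on that variable, and apply Minkowski's inequality.

\emph{Blocks.} The $t$-th Hoeffding component of $\langle u,Y_b-\Theta\rangle$ has $L^2$ norm $\binom rt\binom mt^{-1/2}\|\langle u,h^{(t)}\rangle\|_{L^2}$. By \eqref{eq:MZ}, its $L^3$ norm is at most $2^{t/2}K_0$ times this. The components are orthogonal, so $K=\sqrt r\,2^{r/2}K_0$ works.

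\emph{Mean and covariance testing.} For $Y=\Theta+R\Gamma\zeta$, \eqref{eq:MZ} gives $K=\sqrt2\max_u\|\zeta_u\|_{L^3}\|R\|_{L^3}/\|R\|_{L^2}$. A centered linear form in $XX^T$ equals $\sum_uB_{uu}(\zeta_u^2-1)+2\sum_{u<v}B_{uv}\zeta_u\zeta_v$ for a symmetric matrix $B$. The two sums are orthogonal, and \eqref{eq:MZ} applies to each.

\emph{Cumulant condition.} This condition bounds the fourth cumulant of four coordinates whose indices have diameter $D$ by $C_p^2(1\vee D)^{-\kappa}$, with $\kappa>2$. The sum of $|u_{l_1}u_{l_2}u_{l_3}u_{l_4}|$ over such indices is at most
\[
12\sum_l|u_lu_{l+D}|\Big(\sum_{l\le l'\le l+D}|u_{l'}|\Big)^2\le12(D+1)|u|^4 .
\]
Summing over $D$ gives $\E\langle u,Y-\Theta\rangle^4\le3(u^T\Sigma u)^2+C_\kappa C_p^2|u|^4$.

\emph{Kendall's $\tau$.} For $t=1,2$, the coordinate $h^{(t)}_{(v,v')}$ depends on the independent data columns $v$ and $v'$. It is bounded, has conditional mean zero given either column, and has variance $1/9$ for $t=1$ and $7/9$ for $t=2$. Now apply \eqref{eq:MZ} to the columns.

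\emph{Regression.} With centered design $X$ and error $e$, the null kernel is $(X_1-X_2)(e_1-e_2)/2$. Its projections are $X_1e_1/2$ and $-(X_1e_2+X_2e_1)/2$. The claim follows from independence and the triangle inequality.

\section{Technical Proofs of the Theorems}\label{app:proofs}

In Sections~\ref{app:gauss}--\ref{app:sharp}, $Z,Z',Z_1,Z_2,\dots$ are independent standard Gaussian vectors in $\R^N$. No constant depends on $N$.

\subsection{Derivatives of a Gaussian Polynomial}\label{app:gauss}

For the first derivative alone, the next lemma is a classical type of estimate; see \citet{MF}.

\begin{lemma}\label{lem:trig}
Let $T$ be a real trigonometric polynomial of degree at most $d$, and let $\vartheta$ be uniform on $[0,2\pi]$. For all $\lambda>0$,
\[
\Pb\{|T^{(a)}(\vartheta)|>\lambda^a|T(\vartheta)|\text{ for some }a\ge1\}\le Cd/\lambda .
\]
\end{lemma}

\begin{proof}
Assume $T$ is not constant. Write $T(w)=e^{-idw}\Pi(e^{iw})$, where $\Pi$ is a polynomial of degree at most $2d$. Divide $\Pi$ by the Blaschke product of its zeros in the open unit disc. This gives a polynomial $\Pi_0$ of degree at most $2d$ with no zeros in that disc, such that $|\Pi|\le|\Pi_0|$ in the disc, with equality on the circle. Put $E(w)=e^{-idw}\Pi_0(e^{iw})$. Then $|T|\le|E|$ in the upper half-plane, with equality on $\R$.

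For $\im w>0$ and $\zeta=e^{iw}$, let
\[
g(w)=\frac{iE'(w)}{E(w)}=d-\sum_j\frac{\zeta}{\zeta-\zeta_j},
\]
where the $\zeta_j$ are the zeros of $\Pi_0$. Since $|\zeta|<|\zeta_j|$, each fraction has real part less than $1/2$. Hence $\re g\ge0$, so $|E(x+iy)|$ is nondecreasing in $y\ge0$.

The function $v=\re\{g/(g+\lambda)\}$ is harmonic and $2\pi$-periodic, with values in $[0,1]$. Its boundary values have mean $v(i\infty)=d/(d+\lambda)$. Moreover $|g|\ge\lambda$ implies $v\ge1/2$. The nontangential maximal function of a Poisson integral is of weak type $(1,1)$ \citep[Chapter I]{Garnett}. So outside a set of $\vartheta$ of probability $Cd/\lambda$, we have $T(\vartheta)\ne0$ and $|g|<\lambda$ on the cone $\{\vartheta+x+iy:|x|\le y,\ y>0\}$.

For such $\vartheta$, integrating $E'/E$ along a segment gives $|E(\vartheta+x+ir)|\le e^{2\lambda r}|T(\vartheta)|$ for $|x|\le r$. By monotonicity in $y$ and the symmetry $|T(\bar w)|=|T(w)|$, it follows that $|T(\vartheta+w)|\le e^{2\lambda r}|T(\vartheta)|$ for all complex $|w|\le r$. Cauchy's estimate with $r=a/\lambda$ yields $|T^{(a)}(\vartheta)|\le(e^2\lambda)^a|T(\vartheta)|$. Rescale $\lambda$.
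\end{proof}

\begin{lemma}\label{lem:gauss}
Let $F$ be a polynomial on $\R^N$ of degree at most $d$, and put $T(\vartheta)=F(Z\cos\vartheta+Z'\sin\vartheta)$. For every $\lambda>0$, with probability at least $1-Cd/\lambda$,
\[
|\nabla^aF(Z)|\le\lambda^a|F(Z)|\quad\text{and}\quad\big|\E[T^{(a)}(0)\mid Z]\big|\le(a\lambda)^a|F(Z)|\qquad\text{for all }a\ge1.
\]
\end{lemma}

\begin{proof}
By rotation invariance of $(Z,Z')$, the law of $(T^{(a)}(\vartheta))_{a\ge0}$ does not depend on $\vartheta$. Lemma~\ref{lem:trig} therefore gives
\begin{equation}\label{eq:circle}
\Pb\{|T^{(a)}(0)|>\lambda^a|F(Z)|\text{ for some }a\ge1\}\le Cd/\lambda .
\end{equation}

Let $Q$ be a polynomial of degree at most $a$ whose homogeneous part of degree $a$ is $A[x,\dots,x]$, with $A$ symmetric. We claim that
\begin{equation}\label{eq:small}
\Pb\{|Q(Z)|\ge c^a|A|\}\ge\tfrac12,\qquad \Pb\{|Q(Z)|\ge(c/a)^a\,\E|Q(Z)|\}\ge\tfrac12 .
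\end{equation}
Theorem 8 of \citet{CW} states that, for $Q\ne0$, $\nu\ge1$ and $x>0$,
\[
\Pb\{|Q(Z)|\le x\}\le C\nu\,x^{1/a}\big(\E|Q(Z)|^{\nu/a}\big)^{-1/\nu}.
\]
The choice $\nu=a$ gives the second claim. By the choice $\nu=1$ and Jensen's inequality, the first claim follows if we show, for $A\ne0$, that $\E\log|Q(Z)|\ge\log|A|-Ca$.

Apply \eqref{eq:circle}, for the first derivative only, to a polynomial $Q_0$ of degree $j\ge1$, and integrate the tail. This gives $\E\log|\partial_{Z'}Q_0(Z)|\le\E\log|Q_0(Z)|+\log(Cj)$. Apply this $a$ times with independent directions. Since $\partial_{Z_1}\cdots\partial_{Z_a}Q=a!\,A[Z_1,\dots,Z_a]$, the factorials cancel and
\[
\E\log|Q(Z)|\ge\E\log|A[Z_1,\dots,Z_a]|-Ca .
\]
For any matrix $B\ne0$, the ratio $|BZ|^2/|B|^2$ is a convex combination of $\chi^2_1$ variables. By concavity of the logarithm, $\E\log|BZ|\ge\log|B|-C$. Contracting one index of $A$ at a time now proves \eqref{eq:small}.

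Call $z$ good if the event in \eqref{eq:circle} has conditional probability less than $1/2$ given $Z=z$. Then $Z$ is good with probability at least $1-Cd/\lambda$. Given $Z=z$, the variable $T^{(a)}(0)$ is a polynomial in $Z'$ of degree at most $a$, and its part of degree $a$ is $\nabla^aF(z)[Z',\dots,Z']$. For good $z$, \eqref{eq:small} forces both $c^a|\nabla^aF(z)|$ and $(c/a)^a\,\E[|T^{(a)}(0)|\mid Z=z]$ to be at most $\lambda^a|F(z)|$. Rescale $\lambda$.
\end{proof}

The next lemma handles the difference between the normalizations $(n)_a$ and $n^a$.

\begin{lemma}\label{lem:norm}
Let $F=\sum_{a\le d}F_a$ be the expansion of a polynomial in Hermite components, with $1\le d\le n$, and put $F^\sharp=\sum_a\{n^a/(n)_a\}F_a$. Then
\[
\Pb\{\sgn F^\sharp(Z)\ne\sgn F(Z)\}\le Cd^{5/4}n^{-1/4}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=c_0(n/d)^{1/4}$ for a small absolute constant $c_0$. We may assume $\lambda\ge1$ and $d\le n/4$, since otherwise the bound is trivial. Fix a value $z$ of $Z$ for which the conclusion of Lemma~\ref{lem:gauss} holds, and put $\psi(t)=\sum_at^aF_a(z)$. Mehler's formula gives $\psi(\cos\vartheta)=\E[T(\vartheta)\mid Z=z]$. The Taylor series in $\vartheta$ then shows that $|\psi(\cos\vartheta)|\le2|F(z)|$ for complex $|\vartheta|\le1/(2e\lambda)$. The cosine maps this disc onto a set containing $\{|t-1|\le c/\lambda^2\}$. By Cauchy's estimate,
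\[
\psi(t)=F(z)+\sum_{j=1}^db_j(t-1)^j,\qquad|b_j|\le2(C\lambda^2)^j|F(z)| .
\]
Let $\gamma$ have the gamma law with shape $n+1$ and scale one. Then $\E\gamma^{-a}=1/(n)_a$, so $F^\sharp(z)=\E\psi(n/\gamma)$. Also
\[
\|n/\gamma-1\|_{L^d}\le\|\gamma-n\|_{L^{2d}}\|1/\gamma\|_{L^{2d}}\le C\sqrt{d/n}.
\]
Hence $|F^\sharp(z)-F(z)|\le2|F(z)|\sum_{j\ge1}(Cc_0^2)^j\le|F(z)|/2$. The excluded values of $Z$ have probability at most $Cd/\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We may assume $d\le n^{1/6}$.

\emph{Step 1: a product representation.} Write $Y_i=\Theta+\Gamma\varepsilon_i$, where $N$ is the rank of $\Sigma$ and $\varepsilon_i\in\R^N$ has mean zero and identity covariance. The $\varepsilon_i$ satisfy Assumption~\ref{ass} with the same $K$.

In \eqref{eq:U} one may replace $\nabla^af(0)$ by $\nabla^af(\Theta)$ and $Y_i$ by $Y_i-\Theta$. For $f(y)=\langle u,y\rangle^q$ this follows by expanding the product, and such polynomials span all polynomials. Let $P(x)=f(\Theta+\Gamma x/\sqrt n)$. Let $P^\sharp$ be $P$ with its homogeneous part of degree $a$ multiplied by $n^a/(n)_a$. With independent standard Gaussian vectors $g_i$, define operators on polynomials by
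\[
\sA_i=I+n^{-1/2}\partial_{\varepsilon_i},\qquad \sB_i=\exp\{n^{-1/2}\partial_{g_i}-\Delta/(2n)\}.
\]
They commute with one another and are invertible. With $Z=n^{-1/2}\sum_ig_i$ and $F=e^{-\Delta/2}P$, we have
\begin{equation}\label{eq:rep}
U_n(f)=(\sA_1\cdots\sA_nP^\sharp)(0),\qquad \sB_1\cdots\sB_nP^\sharp=F^\sharp(Z+\cdot),\qquad \cG_n(f)\overset{\rm law}{=}F(Z).
\end{equation}
Here we used that $e^{-\Delta/2}$ maps homogeneous polynomials to Hermite components of the same degree. The identities hold jointly for $f_1,\dots,f_k$.

By Lemma~\ref{lem:norm}, replacing every $F_j(Z)$ by $F_j^\sharp(Z)$ changes the signs with probability at most $C\sum_jd_j^{5/4}n^{-1/4}\le Cd\,n^{-1/6}$. (Here $F_j$ denotes the polynomial attached to $f_j$.) If $P_j\equiv0$, both statistics vanish and we discard $j$. It remains to compare the signs at the origin of $\sA_1\cdots\sA_n\bP^\sharp$ and $\sB_1\cdots\sB_n\bP^\sharp$, where $\bP^\sharp=(P_1^\sharp,\dots,P_k^\sharp)$ and the operators act on each component.

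\emph{Step 2: a scale-invariant test function.} Let $\lambda=c_1n^{1/6}/K$, where the small absolute constant $c_1$ is fixed in Step 4, and let $\delta=\lambda/\sqrt n$. Give polynomials of degree at most $d$ the Euclidean norm
\[
\|P\|^2=P(0)^2+\|P\|_+^2,\qquad\|P\|_+^2=\sum_{a\ge1}\lambda^{-2a}|\nabla^aP(0)|^2 .
\]
For any $k$-tuple $\bP$ of nonzero polynomials and any increment $\bV$, define
\[
\rho(\bP)^2=\sum_j\frac{\|P_j\|_+^2}{\|P_j\|^2},\qquad\xi(\bV)^2=\sum_j\frac{\|V_j\|^2}{\|P_j\|^2}.
\]
Let $\chi(x)=(1-4x)_+^4$. For a function $\phi:\{-1,0,1\}^k\to[0,1]$, put
\[
\Psi(\bP)=\phi\big(\sgn\bP(0)\big)\,\chi(\rho^2),\qquad\cD(\bP)=1-\chi(\rho^2).
\]
Then
\begin{equation}\label{eq:D}
|\phi(\sgn\bP(0))-\Psi(\bP)|\le\cD(\bP),\qquad 1\wedge\rho^2\le\cD\le16\rho^2 .
\end{equation}
If $\rho<1$, no $P_j(0)$ vanishes, so the signs are locally constant. If $\rho>1/2$, then $\Psi=0$. Hence $\Psi$ is of class $C^3$.

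The $a$-th derivative of $\|P\|_+^2/\|P\|^2$ in direction $V$ is at most $C(\|V\|/\|P\|)^a$ in absolute value, for $a\le3$. For $a=1$ there is an extra factor $\|P\|_+/\|P\|$. Summing over $j$, the first three derivatives of $\rho^2$ in direction $\bV$ are at most $C\rho\xi$, $C\xi^2$ and $C\xi^3$. Therefore
\begin{equation}\label{eq:der}
|\nabla^a\Psi(\bP)[\bV,\dots,\bV]|\le C\xi^a\,1\{\rho\le1/2\},\qquad a=1,2,3.
\end{equation}
We claim that, whenever $\bP+\bV$ has nonzero components,
\begin{equation}\label{eq:taylor}
\big|\Psi(\bP+\bV)-\Psi(\bP)-\nabla\Psi(\bP)[\bV]-\tfrac12\nabla^2\Psi(\bP)[\bV,\bV]\big|\le\frac{C\xi^3}{(1\vee\rho)^3}.
\end{equation}
If $\rho\le1$ and $\xi\le1/2$, apply \eqref{eq:der} along the segment, on which each norm is at least half its initial value. If $\rho\le1$ and $\xi>1/2$, bound the four terms separately. If $\rho>1$, only $\Psi(\bP+\bV)$ can be nonzero. The inequality
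\[
\Big\|\frac{P+V}{\|P+V\|}-\frac P{\|P\|}\Big\|\le\frac{2\|V\|}{\|P\|}
\]
gives $\rho(\bP+\bV)\ge\rho-2\xi$. So $\Psi(\bP+\bV)\ne0$ forces $\xi\ge\rho/4$, which proves \eqref{eq:taylor}.

\emph{Step 3: one replacement.} Fix $\bP$. We use the following consequence of Minkowski's inequality. If every coordinate of a random vector has $L^3$ norm at most $\kappa$ times its $L^2$ norm, then so does its Euclidean length.

Let $\bV=(\sA_i-I)\bP$. It is linear in $\varepsilon_i$, and
\[
\E\|\partial_{\varepsilon_i}P\|^2=\sum_{a\ge0}\lambda^{-2a}|\nabla^{a+1}P(0)|^2=\lambda^2\|P\|_+^2 .
\]
Hence $\|\xi(\bV)\|_{L^3}\le K\delta\rho$. Note that no factor depending on the degree appears.

Next, the generating function of the Hermite tensors $\mathbf H_a$ gives
\[
(\sB_i-I)\bP=\sum_{a\ge1}\bV_a,\qquad \bV_a=\frac{n^{-a/2}}{a!}\langle\mathbf H_a(g_i),\nabla^a\bP\rangle .
\]
The $\bV_a$ are centered and uncorrelated, and $\bV_1$ has the same covariance as $\bV$. Since $\E\langle\mathbf H_a(g_i),A\rangle^2=a!|A|^2$ for symmetric $A$, we get $\E\xi(\bV_a)^2\le\delta^{2a}\rho^2/a!$. Gaussian hypercontractivity \citep[Theorem 5.10]{Janson} bounds the $L^3$ norm on the $a$-th chaos by $2^{a/2}$ times the $L^2$ norm. As $\delta\le1$,
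\[
\Big\|\xi\Big(\sum_{a\ge1}\bV_a\Big)\Big\|_{L^3}\le C\delta\rho,\qquad\sum_{a\ge2}\E\xi(\bV_a)^2\le C\delta^4\rho^2 .
\]

Now take expectations in \eqref{eq:taylor} for both increments. The first-order terms vanish. The second-order terms differ by $\frac12\sum_{a\ge2}\E\nabla^2\Psi(\bP)[\bV_a,\bV_a]$, which is at most $C\delta^4\cD$ in absolute value by \eqref{eq:D} and \eqref{eq:der}. The remainders are at most $C(K\delta)^3(1\wedge\rho)^3$. We conclude that
\begin{align}
|\E\Psi(\sA_i\bP)-\E\Psi(\sB_i\bP)|&\le C(K\delta)^3\cD(\bP),\label{eq:swap}\\
|\E\Psi(\sB_i\bP)-\Psi(\bP)|&\le C\delta^2\cD(\bP).\label{eq:drop}
\end{align}
The choice $\phi\equiv1$ shows that both bounds also hold with $\cD$ in place of $\Psi$.

\emph{Step 4: summation.} For $0\le i\le n$ let $\bP^{[i]}=\sA_1\cdots\sA_i\sB_{i+1}\cdots\sB_n\bP^\sharp$, and put $M=\max_i\E\cD(\bP^{[i]})$. For $i\ge1$ let $\bP^{(i)}$ be the same product with the $i$-th operator omitted. It is independent of $(\varepsilon_i,g_i)$. By commutativity, $\bP^{[i]}=\sA_i\bP^{(i)}$ and $\bP^{[i-1]}=\sB_i\bP^{(i)}$.

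For small $c_1$, \eqref{eq:drop} gives $\E\cD(\bP^{(i)})\le2\E\cD(\bP^{[i-1]})\le2M$. Since $n(K\delta)^3=c_1^3$, summing \eqref{eq:swap} gives, for every $\phi$ and $i$,
\begin{equation}\label{eq:sum}
|\E\Psi(\bP^{[i]})-\E\Psi(\bP^{[0]})|\le2Cc_1^3M\le M/2,
\end{equation}
once $c_1$ is small enough. With $\phi\equiv1$, this says that $M\le2\E\cD(\bP^{[0]})$.

By \eqref{eq:rep}, the derivatives of the $j$-th component of $\bP^{[0]}$ at the origin are $\nabla^aF_j^\sharp(Z)$. Let $0<u\le1$. If $|\nabla^aF_j^\sharp(Z)|\le(u\lambda/2)^a|F_j^\sharp(Z)|$ for all $a$, then the $j$-th term of $\rho^2$ is at most $u^2$. By Lemma~\ref{lem:gauss}, that term exceeds $u^2$ with probability at most $Cd_j/(u\lambda)$. Integrating against $2u\,du$ and summing over $j$ gives $\E\rho(\bP^{[0]})^2\le Cd/\lambda$. Hence $M\le Cd/\lambda$.

Finally, \eqref{eq:D} and \eqref{eq:sum} give
\[
\big|\E\phi(\sgn\bP^{[n]}(0))-\E\phi(\sgn\bP^{[0]}(0))\big|\le\tfrac52M\le CKd\,n^{-1/6}.
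\]
Take $\phi=1_A$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

Here $N=1$, $\Theta=0$ and $\Sigma=1$. Let $m$ be the largest integer with $4m-1\le d$ and $\eta:=m\,n^{-1/6}\le\eta_0$, where $\eta_0$ is a small absolute constant. For $n\ge n_0$ we have $m\ge1$ and $\eta\ge c\min\{1,d\,n^{-1/6}\}$.

For real $z$ put $R=\sqrt{1+z^2}$, $\varphi=\arctan z$ and $\psi=m\varphi$. Define
\[
u=\im(1+iz)^m=R^m\sin\psi,\qquad v=\re(1+iz)^m=R^m\cos\psi,\qquad F=u^3v .
\]
One of $u,v$ has degree $m-1$, so $F$ has degree at most $4m-1$. Since $|u^{(j)}|,|v^{(j)}|\le m^jR^m$, we have $|F^{(j)}|\le(4m)^jR^{4m}$. Also $u'=mR^m\cos\varphi\cos(\psi-\varphi)$. The product rule then gives
\begin{equation}\label{eq:F23}
|F''|\le Cm^2R^{4m}|\sin\psi|,\qquad F'''=m^3R^{4m}\{6\cos^6\varphi+O(|\sin\psi|)\}.
\end{equation}

Choose $f$ so that, in the notation of \eqref{eq:rep}, $P^\sharp=e^{\partial^2/2}F$. By Lemma~\ref{lem:norm},
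\[
|\Pb\{\cG_n(f)>0\}-\Pb\{F(Z)>0\}|\le Cm^{5/4}n^{-1/4}\le C\eta\,n^{-1/24}.
\]
Let $p_j=n^{-j/2}\sum_iY_i^j$ and $S=p_1$. Taking the formal logarithm of $\sA_1\cdots\sA_n$ gives
\[
U_n(f)=\Big[\exp\Big(-\frac{p_2-1}2\partial^2+\frac{p_3}3\partial^3-\frac{p_4}4\partial^4+\cdots\Big)F\Big](S).
\]
The law of $Y$ satisfies $Y^2=1+\frac32Y$ and $Y^3=\frac32+\frac{13}4Y$. So on the event $|S|\le\log n$, for large $n$,
\[
|p_2-1|\le2n^{-1/2}\log n,\qquad1\le\sqrt n\,p_3\le2,\qquad|p_j|\le2^jn^{1-j/2}.
\]
Put $\tau=\eta+n^{-1/6}\log n$. Replace $\partial$ by $4m$ and the coefficients by their absolute values. The quadratic term of the exponent is then $O(\eta^2\tau)$, the cubic term is $O(\eta^3)$, and the remaining terms total $O(\eta^4)$. Expanding the exponential and using \eqref{eq:F23}, we obtain, at $z=S$,
\begin{equation}\label{eq:exp}
R^{-4m}U_n(f)=\sin^3\psi\cos\psi+2\sqrt n\,p_3\,\eta^3\cos^6\varphi+O(\eta^2\tau|\sin\psi|+\eta^4).
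\end{equation}

Let $\mathcal A=\{z:|z|\le1,\ \sin\psi\cos\psi<0,\ |\sin\psi|\le\eta/2\}$. On $\mathcal A$ we have $F<0$ and $\cos^6\varphi\ge1/8$. So \eqref{eq:exp} is at least $\eta^3/8-C\tau\eta^3$, which is positive for small $\tau$. The set $\mathcal A$ contains at least $m/4$ disjoint intervals of length at least $\eta/(2m)$, so $\Pb(Z\in\mathcal A)\ge c\eta$.

The second term in \eqref{eq:exp} is positive. Hence $F(S)>0\ge U_n(f)$ requires $|\sin^3\psi\cos\psi|\le C(\eta^2\tau|\sin\psi|+\eta^4)$. This puts $S$ in the set
\[
\mathcal B=\{z:\min(|\sin\psi|,|\cos\psi|)\le C\tau^{1/3}\eta\}.
\]
The density of $\arctan Z$ is bounded, so $\Pb(Z\in\mathcal B)\le C\tau^{1/3}\eta$.

Each of $\{F>0\}$, $\mathcal A$ and $\mathcal B$ is a union of $O(m)$ intervals. By the classical Berry--Esseen theorem, replacing $S$ by $Z$ changes their probabilities by $O(m/\sqrt n)=o(\eta)$. By Hoeffding's inequality, $\Pb(|S|>\log n)=o(\eta)$. Therefore
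\[
\Pb\{U_n(f)>0\}-\Pb\{\cG_n(f)>0\}\ge c\eta-C\tau^{1/3}\eta-o(\eta),
\]
uniformly in $m$. Take $\eta_0$ small and then $n_0$ large. \qed

\subsection{Proof of Theorem~\ref{thm:boot}}

Put $\varrho=K(q_1+\dots+q_k)n^{-1/6}$ and $\omega=\min_j\omega_j$. We may assume $\epsilon\le1$. Each $V_j^0$ is a nonconstant polynomial of a Gaussian vector, so it has a continuous law and $\Pb(V^0_j\ge t_j)$ is uniform at $t_j=V_j^0$. Since $\sum_j\omega_j=1$, the distribution function $\Lambda$ is $1$-Lipschitz and $\Lambda(x)\le x$ for $x\ge0$.

We use two independent sets of signs, following \citet{Hoeff}. The vector $(wY,w'Y)$ has mean zero and a block-diagonal covariance whose two blocks equal $\Sigma+\Theta\Theta^T$. By the triangle inequality, it satisfies Assumption~\ref{ass} with constant $2K$. The two bootstrap statistics are U-statistics of this vector, and their Gaussian counterparts are independent copies of $V^0$. For a rectangle $A$, Theorem~\ref{thm:main} thus shows that the first two moments of $\Pb^*(T^*\in A)$ are within $C\varrho$ of $\Pb(V^0\in A)$ and of its square. Hence
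\begin{equation}\label{eq:L2}
\E\{\Pb^*(T^*\in A)-\Pb(V^0\in A)\}^2\le C\varrho .
\end{equation}
If $A$ restricts only coordinate $j$, we may replace $\varrho$ by $Kq_jn^{-1/6}$.

If $G$ is a continuous distribution function and $\hat G$ is nondecreasing with values in $[0,1]$, then $\sup|\hat G-G|^3\le3\int(\hat G-G)^2dG$. Indeed, a gap of size $b$ at one point decreases at most linearly in $G$ over an adjacent set of $G$-measure $b$. Define
\[
\eta_1=\max_j\sup_x|\Pb^*(T_j^*\ge x)-\Pb(V_j^0\ge x)|,\qquad
\eta_2=\sup_x|\Pb^*\{\pi(T^*)\le x\}-\Lambda(x)| .
\]
The set $\{t:\pi(t)>x\}$ is a rectangle. So \eqref{eq:L2} gives $\E\eta_1^3+\E\eta_2^3\le C\varrho$, where for $\eta_1$ we sum over $j$.

Since $\sup_t|\hat\pi(t)-\pi(t)|\le\eta_1/\omega$ and $\Lambda$ is $1$-Lipschitz,
\[
|\hat\Lambda(\hat\pi(T))-\Lambda(\pi(T))|\le\eta_2+2\eta_1/\omega .
\]
By Markov's inequality, the right side exceeds $\epsilon$ with probability at most $C\varrho/(\omega\epsilon)^3=C\epsilon$. Finally, $\{t:\Lambda(\pi(t))>u\}$ is a rectangle. By Corollary~\ref{cor}, $\Pb\{\Lambda(\pi(T))\le u\}$ is within $C\varrho\le C\epsilon$ of $\beta(u)$ for every $u$. Take $u=\alpha\pm\epsilon$. \qed

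\subsection{Proof of Theorem~\ref{thm:power}}

We have $\sum_jq_j\le2^{k+1}$ and $\omega_j\ge1/(2j^2)$. So $\epsilon\to0$ in Theorem~\ref{thm:boot}, which gives the level. For the power, it suffices to show $\pi(V)\to0$ in probability, because $\Lambda(x)\le x$.

The test is scale invariant, so assume $\|\Sigma\|_{\rm op}=1$. Then $\sigma_{ll}\le1$, and $\sum_{l,l'}\sigma_{ll'}^q\le L$ for even $q$. Put $\theta=\sqrt n\,\Theta$. For $q=q_j$, the variable $V_j^0$ is centered, and
\begin{equation}\label{eq:var}
\var(V_j^0)=q!\sum_{l,l'}(\sigma_{ll'}+\Theta_l\Theta_{l'})^q\le(2q)^q\big(L+n^{-q}\|\theta\|_q^{2q}\big).
\end{equation}
By Chebyshev's inequality, $\pi(V)\le2j^2\var(V_j^0)/V_j^2$ whenever $V_j>0$. Passing to subsequences, we may treat two cases.

Suppose $s>\sqrt L$. Then $|\theta|^2/\sqrt L\to\infty$. The coordinate $V_1$, for which $q=2$, has mean $|\theta|^2$ and variance at most $2L+4|\theta|^2$. So $V_1/|\theta|^2\to1$ in probability, and \eqref{eq:var} gives the claim.

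Suppose $s\le\sqrt L$. Let $q=q_j$ be the smallest order that is at least $\log(e^2\sqrt L/s)$. Then $\sqrt L\le se^q$ and $q\le C\log(1+\sqrt L/s)$. Hence $A:=|\theta|/\sqrt{sq}\to\infty$, and by H\"older's inequality
\[
b:=\|\theta\|_q\ge A\sqrt q\,s^{1/q}.
\]
For $0\le v\le1$, the zeros of $H_q(\cdot;v)$ are real, symmetric about the origin and contained in $[-2\sqrt q,2\sqrt q]$. Therefore
\[
H_q(x;v)\ge(|x|-2\sqrt q)_+^q-(4q)^{q/2}.
\]
Let $J$ be a set of $s$ coordinates containing the support of $\theta$, and let $Z\sim N(0,\Sigma)$ be as in the definition of $V$. Since $\E\|Z_J\|_q\le\sqrt q\,s^{1/q}\le b/A$, we have $\|Z_J\|_q\le b/4$ with probability tending to one. On this event, for $A\ge8$, the triangle inequality in $\ell_q$ shows that the coordinates in $J$ contribute at least $(b/2)^q-(2b/A)^q$ to $V_j$. The other coordinates contribute a centered variable with standard deviation at most $\sqrt{q!L}\le(eb/A)^q$. Hence $V_j\ge(b/4)^q$ with probability tending to one. On that event, \eqref{eq:var} gives
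\[
\pi(V)\le2q^2\big\{(32e^2/A^2)^q+(32q/n)^q\big\}.
\]
The right side tends to zero, because $q\ge2$, $A\to\infty$ and $q/n\to0$. \qed

\end{document}
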